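\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\td}{\tilde{\Delta}}
\newcommand{\HR}{{\cal H}^{\cal D}_{R}}
\newcommand{\HP}{{\cal H}^{\cal D}_{P,R}}
\newcommand{\sHP}{{\cal H}_{P,R}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\QSym}{\mathbf{QSym}}
\newcommand{\NSym}{\mathbf{NSym}}
\newcommand{\MR}{\mathbf{FQSym}}
\newcommand{\pf}{\noindent{\it Proof: }}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\title{Uniqueness over the integers of the Hopf algebras of rooted trees and of symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite{Foissy1}, Foissy studies the Connes--Kreimer Hopf algebra $\HR$ of rooted trees decorated by a set $\cal D$ (see \cite{CK}) and its noncommutative version $\HP$, built on planar trees. He proves that over $\mathbb{Q}$, once the grading is forgotten, $\HR$ is a shuffle algebra which does not depend on the finite or countable set $\cal D$. By \cite{Hoffman}, it is then also the Hopf algebra $\QSym$ of quasi-symmetric functions. The planar case is treated in \cite{Foissy2}: in characteristic zero, the $\HP$, the Malvenuto--Reutenauer algebra $\MR$ and several other free and cofree Hopf algebras are isomorphic. Over a field such algebras are not all isomorphic, since the number of independent primitive generators is an invariant. The same happens over $\Z_{(p)}$, where Ravenel and Wilson \cite{RW} classified the graded bipolynomial Hopf algebras.

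All the examples above are defined over $\Z$, where the methods of characteristic zero do not apply. We show that over $\Z$ a stronger statement holds. Let $H\neq\Z$ be a connected graded Hopf algebra of finite type over $\Z$, with graded dual $H^{*g}$. After forgetting the grading, we have (Theorem \ref{main}):
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
the ring $H$ is & the ring $H^{*g}$ is & then\\
\hline
polynomial & polynomial & $H\simeq\Sym$\\
polynomial & free associative & $H\simeq\QSym$\\
free associative & polynomial & $H\simeq\NSym$\\
free associative & free associative & $H\simeq\sHP$ if and only if $(A)$ holds\\
\hline
\end{tabular}
\end{center}
Here $\Sym$ and $\NSym$ are the algebras of symmetric and of noncommutative symmetric functions. Each of the first three kinds thus contains exactly one Hopf algebra. Condition $(A)$ says that, modulo every prime, the primitive elements have infinite image in the indecomposables. It holds for all the $\HP$ and for every $H$ of superexponential growth. We do not know whether it always holds.

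In particular $\HR\simeq\QSym$ and $\HP\simeq\MR$ over $\Z$, and so over every commutative ring. Another consequence is $\Sym\otimes\Sym\simeq\Sym$: the group scheme of big Witt vectors over $\Z$ is isomorphic to its square. The isomorphisms are constructed by induction, and we give no closed formula for them.

These results follow from one uniqueness theorem which involves no grading (Theorem \ref{unique}). Its proof is a back-and-forth argument in the manner of Fra\"iss\'e \cite{Fraisse} and Iwasawa \cite{Iwasawa}. Such an argument needs a supply of primitive free generators, and over $\Z$ homogeneous ones are usually missing: $\Sym$ has none in degree $>1$. We obtain a substitute by combining primitive elements of different degrees and adjoining auxiliary variables. The auxiliary variables come from dilatations, a standard tool for group schemes \cite{WW}. Their use is in the spirit of the stable tameness argument of \cite{Smith}.

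\section{Triangular bialgebras}

\subsection{Construction}

The base ring is $\Z$, and all bialgebras are free as abelian groups. We fix one of four {\it classes} of bialgebras: all of them, the commutative ones, the cocommutative ones, or those which are both. In Sections 2 to 4, every bialgebra belongs to this class. If the class is commutative, the words ``free'' and ``freely'' refer to commutative rings. Otherwise they refer to associative rings.

We put $A^+=Ker(\varepsilon)$, and $\td(x)=\Delta(x)-x\otimes1-1\otimes x\in A^+\otimes A^+$ for $x\in A^+$.

\begin{defi}
A {\rm cocycle} of $A$ is an element $c\in A^+\otimes A^+$ such that $(\td\otimes Id)(c)=(Id\otimes\td)(c)$. If the class is cocommutative, $c$ is also required to be symmetric. We say that $A$ is {\rm closed} if every cocycle is of the form $\td(x)$, $x\in A^+$.
\end{defi}

The cocycles form a group, which contains the $\td(x)$. As there is no torsion, if $c\in A^+\otimes A^+$ and $bc$ is a cocycle for some integer $b\neq0$, then $c$ is a cocycle.

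Suppose that $A$ is free as a ring, and let $c$ be a cocycle. Let $A\langle y\rangle$ be the ring obtained by freely adjoining an element $y$. We put
$$\Delta(y)=y\otimes1+1\otimes y+c,\qquad\varepsilon(y)=0.$$
The cocycle identity is the coassociativity of $\Delta$ on $y$, so $A\langle y\rangle$ is a bialgebra of the class. A bialgebra morphism $f:A\to K$ extends to $A\langle y\rangle$, with $y\mapsto x\in K^+$, if and only if
\begin{equation}\label{univ}
\td(x)=(f\otimes f)(c).
\end{equation}

\begin{defi}
A {\rm triangular extension} of $A$ is a bialgebra $B$ obtained from $A$ by a finite or infinite sequence of such adjunctions. Equivalently, $B$ is freely generated over $A$ by elements $y_1,y_2,\ldots$ of $B^+$ such that
$$\td(y_i)\in B_{[i-1]}\otimes B_{[i-1]},$$
where $B_{[i]}$ is the subring generated by $A$ and $y_1,\ldots,y_i$. The sequence $(y_i)$ is a {\rm triangular basis} of $B$ over $A$. The extension is {\rm finite} if the sequence is finite. A {\rm triangular bialgebra} is a triangular extension of $\Z$.
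\end{defi}

Each of the following operations turns a triangular basis into a triangular basis:
\begin{description}
\item[$(T_1)$] replace $y_i$ by $y_i+v$, where $v\in B_{[i-1]}^+$;
\item[$(T_2)$] move $y_i$ to a position $j<i$, provided that $\td(y_i)\in B_{[j-1]}\otimes B_{[j-1]}$;
\item[$(T_3)$] apply an element of $GL_2(\Z)$ to $(y_i,y_{i+1})$, provided that $\td(y_{i+1})\in B_{[i-1]}\otimes B_{[i-1]}$.
\end{description}
In particular, a primitive element of the basis can be moved to any earlier position.

Let $B$ and $C$ be finite triangular extensions of $A$. We denote by $B\sqcup_AC$ the bialgebra freely generated over $A$ by the disjoint union of their bases. It is a triangular extension of $B$, and also of $C$.

\subsection{Stably triangular morphisms}

\begin{defi}
A morphism $f:A\to B$ of finite triangular bialgebras is {\rm stably triangular} if it is injective and some finite triangular extension of $B$ is also a finite triangular extension of $f(A)$.
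\end{defi}

Isomorphisms and inclusions of finite triangular extensions are stably triangular.

\begin{lemma}\label{stable}
\begin{enumerate}
\item A composite of stably triangular morphisms is stably triangular.
\item Let $f:A\to B$ be stably triangular and let $c$ be a cocycle of $A$. Adjoin $y$ to $A$ along $c$, and to $B$ along $(f\otimes f)(c)$. Then $A\langle y\rangle\to B\langle y\rangle$ is stably triangular.
\end{enumerate}
\end{lemma}
\pf we treat the morphisms as inclusions.

1. Let $A\subseteq B\subseteq C$. Let $E$ be triangular over $A$ and over $B$, and let $F$ be triangular over $B$ and over $C$. Then $E\sqcup_BF$ is triangular over $E$, so over $A$. It is also triangular over $F$, so over $C$.

2. Let $E$ be triangular over $A$ and over $B$, and adjoin $y$ to $E$ along $c$. By $(T_2)$, $y$ can be placed first in a basis of $E\langle y\rangle$ over $A$, and also in a basis over $B$. So $E\langle y\rangle$ is triangular over $A\langle y\rangle$ and over $B\langle y\rangle$. $\Box$

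\section{Construction of primitive generators}

{\it Example:} write $\Sym=\Z[x_1,x_2,\ldots]$ in Witt coordinates, so that the power sums are $p_n=\sum_{d\mid n}d\,x_d^{n/d}$. They span the primitive elements, and $p_n$ belongs to no system of polynomial generators if $n>1$. However,
$$p_3-p_2=3x_3-2x_2+x_1^3-x_1^2$$
belongs to a triangular basis, by $(T_3)$ and $(T_1)$. This works because $p_3$ does not involve $x_2$. In general, the later of two primitive elements depends nonlinearly on the leading variable of the earlier one. We remove this dependence by adjoining variables.

\subsection{Dilatations}

\begin{lemma}\label{dilat}
Let $A$ be a finite triangular bialgebra, $B$ an extension of $A$ with triangular basis $y_1,\ldots,y_m$, $m\geq1$, and $b\geq1$ an integer. There exist a triangular extension $B'$ of $B$, with basis $\eta_1,\ldots,\eta_m$, and a bialgebra morphism $\varphi:B\to B'$ such that:
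\begin{enumerate}
\item $\varphi$ is the identity on $A$, and $\varphi(y_i)=y_i+b\eta_i$;
\item $\eta_1$ is primitive;
\item $\varphi(y_1),\ldots,\varphi(y_m),\eta_1,\ldots,\eta_m$ is a triangular basis of $B'$ over $A$.
\end{enumerate}
Moreover, $\varphi(x)-x\in bB'$ for all $x\in B$.
\end{lemma}
\pf suppose that $\eta_1,\ldots,\eta_{i-1}$ have been adjoined, and that $\varphi$ is defined on $B_{[i-1]}$. Let $C_{i-1}$ be the subring generated by $A$ and the $y_j,\eta_j$ with $j<i$. The ring morphism $\varphi:B_{[i-1]}\to C_{i-1}$ is congruent to the inclusion modulo $b$, since this is true on generators. Hence
$$(\varphi\otimes\varphi)(\td(y_i))-\td(y_i)=bc_i,\qquad c_i\in C_{i-1}^+\otimes C_{i-1}^+.$$
The left-hand side is a difference of cocycles, so $c_i$ is a cocycle. We adjoin $\eta_i$ along $c_i$. Then
$$\td(y_i+b\eta_i)=(\varphi\otimes\varphi)(\td(y_i)),$$
and by (\ref{univ}) $\varphi$ extends to $B_{[i]}$. This gives point 1 and the last assertion. As $\td(y_1)\in A\otimes A$, we have $c_1=0$, which gives point 2.

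The substitution $y_j\mapsto y_j+b\eta_j$, $\eta_j\mapsto\eta_j$ is invertible. So the elements of point 3 freely generate $B'$ over $A$, and $C_{i-1}$ is generated by $A$ and the $\varphi(y_j),\eta_j$ with $j<i$. Finally, $\td(\varphi(y_i))\in\varphi(B_{[i-1]})^{\otimes2}$ and $\td(\eta_i)\in C_{i-1}^{\otimes2}$. This proves point 3. $\Box$

\subsection{Combination of two primitive elements}

\begin{lemma}\label{gcd}
Let $A$ be a finite triangular bialgebra and $B$ an extension of $A$ with triangular basis $y_1,\ldots,y_m$, $m\geq2$. Suppose that
$$p=ay_1+u,\qquad q=by_m+v$$
are primitive, where $a,b\geq1$ are integers, $u\in A$ and $v\in B_{[m-1]}$. Write $a=ga'$, where every prime factor of $g$ divides $b$ and $a'$ is prime to $b$. Then some finite triangular extension $E$ of $B$ has a triangular basis over $A$ whose first element $y$ satisfies
$$p+bg\,q=gy+u.$$
\end{lemma}
\pf we apply Lemma \ref{dilat} to $A\subseteq B_{[m-1]}$ and the integer $b$. We obtain an extension $B'$ of $B_{[m-1]}$ with basis $\eta_1,\ldots,\eta_{m-1}$, and a morphism $\varphi:B_{[m-1]}\to B'$. Put $z_i=\varphi(y_i)$ for $i<m$. Let $E$ be obtained from $B\sqcup_{B_{[m-1]}}B'$ by adjoining $z_m$ along $(\varphi\otimes\varphi)(\td(y_m))$. Then $E$ is a finite triangular extension of $B$, and $\varphi$ extends to a morphism $B\to E$ with $\varphi(y_m)=z_m$. By Lemma \ref{dilat}-3,
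$$z_1,\ldots,z_m,\ \eta_1,\ldots,\eta_{m-1},\ y_m$$
is a triangular basis of $E$ over $A$. We modify it in four steps.

\begin{enumerate}
\item Write $v-\varphi(v)=bw$ with $w\in B'^+$, and put $\sigma=y_m-z_m+w$. Then $b\sigma=q-\varphi(q)$, so $\sigma$ is primitive. We replace $y_m$ by $\sigma$, using $(T_1)$, and place it just after $\eta_1$, using $(T_2)$.
\item The elements $\eta_1$ and $\sigma$ are primitive, and $a'$ is prime to $b$. By $(T_3)$, we replace them by two primitive elements, the first of which is $s=b\sigma-a'\eta_1$.
\item The primitive element $\varphi(q)$ lies in the subring generated by $A$ and $z_1,\ldots,z_m$. By $(T_1)$, we replace $s$ by the primitive element $t=s+\varphi(q)$. By $(T_2)$, we place $t$ just after $z_1$.
\item By $(T_3)$, we replace $(z_1,t)$ by a pair whose first element is $y=a'z_1+bt$.
\end{enumerate}
Then:
\begin{eqnarray*}
p+bg\,q&=&az_1-ab\,\eta_1+u+bg\,(\varphi(q)+b\sigma)\\
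&=&az_1+u+bg\,(\varphi(q)+b\sigma-a'\eta_1)\\
&=&g(a'z_1+bt)+u.
\end{eqnarray*}
(The first equality uses $y_1=z_1-b\eta_1$ and $q=\varphi(q)+b\sigma$.) $\Box$

\subsection{Case of an ample bialgebra}

\begin{defi}
A triangular bialgebra $H$ is {\rm ample} if it has a triangular basis $(y_i)_{i\geq1}$ with the following property. For every prime $\ell$, there are infinitely many $i$ for which $H$ contains a primitive element
$$by_i+v,\qquad b\geq1,\quad\ell\nmid b,\quad v\in H_{[i-1]}.$$
\end{defi}

For an ample bialgebra we fix such a basis, and the notation $H_{[n]}$ refers to it.

\begin{prop}\label{prim}
Let $H$ be ample and $n\geq0$. Let $H_{[n]}\langle s\rangle$ be obtained by adjoining a primitive element $s$. For some $N>n$, the inclusion of $H_{[n]}$ extends to a stably triangular morphism $H_{[n]}\langle s\rangle\to H_{[N]}$.
\end{prop}
\pf choose $j\geq n$ such that some element $by_{j+1}+v$, with $b\geq1$ and $v\in H_{[j]}$, is primitive. Put $A=H_{[j]}$. We say that an integer $a\geq1$ is {\it attained} if there exist:
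\begin{itemize}
\item an integer $N>j$ and a primitive element $p\in H_{[N]}$;
\item a finite triangular extension $E$ of $H_{[N]}$;
\item a triangular basis of $E$ over $A$ whose first element $y$ satisfies $p-ay\in A$.
\end{itemize}
By the choice of $j$, some integer is attained. Let $a$ be the smallest one, and let $N,p,E,y$ be as above.

Suppose that a prime $\ell$ divides $a$. As $H$ is ample, there exist $M>N$ and a primitive element $q=by_M+v$ with $\ell\nmid b$ and $v\in H_{[M-1]}$. The bialgebra $B=E\sqcup_{H_{[N]}}H_{[M]}$ is a triangular extension of $H_{[M]}$. The given basis of $E$, followed by $y_{N+1},\ldots,y_M$, is a triangular basis of $B$ over $A$. Lemma \ref{gcd} applies to $B$, $p$ and $q$. Since $p+bg\,q$ is a primitive element of $H_{[M]}$, the integer $g$ is attained. But $g$ divides $a$ and $\ell\nmid g$, so $g<a$: this is a contradiction.

Hence $a=1$. By $(T_1)$ we can replace $y$ by $p$. Then $E$ has a triangular basis over $H_{[n]}$ which begins with $y_{n+1},\ldots,y_j,p$, and by $(T_2)$ we can put $p$ first. So $s\mapsto p$ is stably triangular. $\Box$

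\section{The uniqueness theorem}

\subsection{Extension of morphisms}

\begin{prop}\label{extend}
Let $H$ be closed and ample. Let $f:A\to H_{[n]}$ be stably triangular, and let $B$ be a finite triangular extension of $A$. For some $N>n$, $f$ extends to a stably triangular morphism $B\to H_{[N]}$.
\end{prop}
\pf by Lemma \ref{stable}-1, we may increase $n$ at will. By induction, we may assume that $B=A\langle y\rangle$, with $\td(y)=c$. As $H$ is closed, there exists $x\in H^+$ such that $\td(x)=(f\otimes f)(c)$, and we may assume that $x\in H_{[n]}$. Consider the morphisms
$$A\langle y\rangle\longrightarrow H_{[n]}\langle y\rangle\longrightarrow H_{[n]}\langle s\rangle\longrightarrow H_{[N]}.$$
The first is given by Lemma \ref{stable}-2. The second is the isomorphism which fixes $H_{[n]}$ and sends $y$ to $x+s$, where $s$ is primitive. The third is given by Proposition \ref{prim}. Their composite extends $f$ and is stably triangular. $\Box$

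\subsection{Construction of the isomorphism}

\begin{theo}\label{unique}
In each of the four classes, any two closed and ample triangular bialgebras $H$ and $H'$ are isomorphic. More precisely, every stably triangular morphism $H_{[n]}\to H'_{[m]}$ extends to an isomorphism $H\to H'$.
\end{theo}
\pf the first assertion is the case $n=m=0$ of the second.

Let $f:H_{[n]}\to H'_{[m]}$ be stably triangular. Let $E$ be a finite triangular extension of both $H'_{[m]}$ and $f(H_{[n]})$. By Proposition \ref{extend}, the isomorphism $f^{-1}:f(H_{[n]})\to H_{[n]}$ extends to a stably triangular morphism $E\to H_{[N]}$, with $N>n$. Its restriction $f':H'_{[m]}\to H_{[N]}$ is stably triangular by Lemma \ref{stable}-1, and $f'\circ f$ is the inclusion.

We apply the same argument to $f'$, exchanging $H$ and $H'$, and continue. We obtain strictly increasing sequences $(n_k)$ and $(m_k)$, and morphisms
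$$f_k:H_{[n_k]}\to H'_{[m_k]},\qquad f'_k:H'_{[m_k]}\to H_{[n_{k+1}]},\qquad f_0=f,$$
such that $f'_k\circ f_k$ and $f_{k+1}\circ f'_k$ are the inclusions. The restriction of $f_{k+1}$ to $H_{[n_k]}$ is $f_{k+1}\circ f'_k\circ f_k=f_k$. In the same way, $f'_{k+1}$ extends $f'_k$. So the $f_k$ and the $f'_k$ define mutually inverse bialgebra morphisms between $H$ and $H'$. $\Box$\\

{\it Remark:} a bialgebra morphism between Hopf algebras commutes with the antipodes. So the isomorphisms below are isomorphisms of Hopf algebras.

\section{Case of graded Hopf algebras}

\subsection{Bifree Hopf algebras}

A {\it graded Hopf algebra} will mean a Hopf algebra $H=\bigoplus_{n\geq0}H_n$, graded without sign rule, such that $H_0=\Z$ and every $H_n$ is free of finite rank. We denote by $H^{*g}$ its graded dual, by $Prim(H)$ the group of its primitive elements, and we put $Q(H)=H^+/(H^+)^2$.

\begin{defi}
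A graded Hopf algebra $H$ of a given class is {\rm bifree} if:
\begin{enumerate}
\item $H$ is polynomial when the class is commutative, and free associative otherwise;
\item $H^{*g}$ is polynomial when the class is cocommutative, and free associative otherwise.
\end{enumerate}
In both cases the generators are taken homogeneous.
\end{defi}

We consider the following condition:
\begin{description}
\item[$(A)$] for every prime $\ell$, the image of $Prim(H)$ in $Q(H)/\ell Q(H)$ is infinite.
\end{description}
It does not depend on the grading. If $\pi_n:Prim(H)_n\to Q(H)_n$ is the natural map, $(A)$ says that for every $\ell$, infinitely many $\pi_n$ are nonzero modulo $\ell$.

\begin{prop}\label{bifree}
A bifree Hopf algebra is triangular and closed. If it satisfies $(A)$, it is ample.
\end{prop}
\pf choose a basis of each $Q(H)_n$ and lift it to $H_n$. These lifts generate $H$. They generate it freely, because a surjection between free abelian groups of the same finite rank is bijective. Listed by increasing degree, they form a triangular basis.

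If $\pi_n\neq0$, let $b_n$ be the largest integer such that $Im(\pi_n)\subseteq b_nQ(H)_n$. By the elementary divisor theorem, we can choose the basis of $Q(H)_n$ so that one of its vectors, with lift $y$, has its multiple by $b_n$ in $Im(\pi_n)$. Then $b_ny+v$ is primitive for some $v\in(H^+)^2$ of degree $n$, and $v$ is a polynomial in the generators of degree $<n$. Moreover, $\ell\nmid b_n$ exactly when $\pi_n$ is nonzero modulo $\ell$. So $(A)$ implies that $H$ is ample.

It remains to show that $H$ is closed. Let $c$ be a cocycle, which we may assume homogeneous of degree $n\geq2$. We define a product on $H^{*g}\oplus\Z e$, with $e$ of degree $n$, by
$$(f+\lambda e)(f'+\lambda'e)=ff'+\big((f\otimes f')(c)+\lambda f'(1)+\lambda'f(1)\big)e.$$
The cocycle identity can be written $(\Delta\otimes Id)(c)+c\otimes1=(Id\otimes\Delta)(c)+1\otimes c$, so this product is associative. It is commutative if the class is cocommutative. By the freeness of $H^{*g}$, the projection onto $H^{*g}$ has a section which is a morphism of graded rings. This section has the form $f\mapsto f+f(x)e$, with $x\in H_n$. Its multiplicativity means that $\td(x)=c$. $\Box$\\

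We shall use the classical Dynkin operator. Let $Y$ be multiplication by $n$ on $H_n$, and put $\theta(h)=\sum S(h_{(1)})Y(h_{(2)})$, where $\Delta(h)=\sum h_{(1)}\otimes h_{(2)}$.

\begin{lemma}\label{dynkin}
Let $H$ be a graded Hopf algebra.
\begin{enumerate}
\item If $h\in H_n$, then $\theta(h)-nh\in(H^+)^2$. If moreover $h$ is primitive, $\theta(h)=nh$.
\item If $\zeta$ is a ring morphism from $H$ to a commutative ring, $\zeta\circ\theta$ vanishes on $(H^+)^2$.
\item If $H$ is cocommutative, $\theta(H)\subseteq Prim(H)$.
\end{enumerate}
\end{lemma}
\pf point 1 follows from the definition. As $Y$ is a derivation and $\zeta\circ S$ is a ring morphism,
$$\zeta\theta(hk)=\zeta\theta(h)\,\varepsilon(k)+\varepsilon(h)\,\zeta\theta(k),$$
which gives point 2. As $Y$ is a coderivation, in the cocommutative case we have:
\begin{eqnarray*}
\Delta(\theta(h))&=&\sum S(h_{(1)})Y(h_{(2)})\otimes S(h_{(3)})h_{(4)}+\sum S(h_{(1)})h_{(2)}\otimes S(h_{(3)})Y(h_{(4)})\\
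&=&\theta(h)\otimes1+1\otimes\theta(h).\quad\Box
\end{eqnarray*}

\subsection{Commutative or cocommutative case}

The next proposition is where we use that $\Z$ has infinitely many primes.

\begin{prop}\label{auto}
If the class is commutative or cocommutative, every bifree Hopf algebra $H\neq\Z$ satisfies $(A)$.
\end{prop}
\pf after dividing all degrees by their greatest common divisor, we may assume that no prime divides all the $n$ such that $H_n\neq(0)$. Fix a prime $\ell$, and let $d$ be the smallest positive integer prime to $\ell$ such that $H_d\neq(0)$. If $d=i+j$ with $i,j\geq1$, one of $i,j$ is prime to $\ell$, so $H_i\otimes H_j=(0)$. Hence $H_d$ contains one of the free generators $x$ of $H$, and $x$ is primitive.

Let $r\neq\ell$ be a prime. The cocycle
$$\td(x^r)=\sum_{i=1}^{r-1}\binom{r}{i}x^i\otimes x^{r-i}$$
is divisible by $r$. As $H$ is closed, there exists $x'\in H_{rd}$ such that $r\td(x')=\td(x^r)$. We show that $\pi_{rd}$ is nonzero modulo $\ell$. Since $r$ is arbitrary, this proves $(A)$.

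{\it Commutative case.} The element $rx'-x^r$ is primitive. It is nonzero, because the monomial $x^r$ is not in $rH$. Dividing it by a power of $\ell$, we obtain a primitive element $w\in H_{rd}$ which is not in $\ell H$. Suppose that $w\in(H^+)^2+\ell H$. By Lemma \ref{dynkin}, with $\zeta=Id$, we get $rd\,w=\theta(w)\in\ell H$. This is impossible, as $\ell\nmid rd$.

{\it Cocommutative case.} Let $\lambda\in H^{*g}\otimes\mathbb{F}_r$ send an element of $H$ to the coefficient of the monomial $x$, taken modulo $r$. It is primitive. As the characteristic is $r$, $\lambda^r$ is also primitive, so it vanishes on $(H^+)^2$. Iterating $\td$, we have $\td^{r-1}(x^r)=r!\,x^{\otimes r}$. Hence $\td^{r-1}(x')=(r-1)!\,x^{\otimes r}$, and
$$\lambda^r(x')=(r-1)!\neq0\quad\mbox{in }\mathbb{F}_r.$$
So $Q(H)_{rd}\neq(0)$. By Lemma \ref{dynkin}-1 and 3, $Im(\pi_{rd})$ contains $rd\,Q(H)_{rd}$. As $Q(H)_{rd}$ is a nonzero free abelian group and $\ell\nmid rd$, the result follows. $\Box$\\

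{\it Remark:} the analogue over $\mathbb{Q}$ is false, as $\mathbb{Q}[x]$ and $\mathbb{Q}[x,y]$ show. It is also false over $\Z_{(p)}$. For the Hopf algebra of $p$-typical Witt vectors and for its tensor square, the image of the primitive elements in $Q/pQ$ has dimension $1$ and $2$ respectively.

\subsection{General case}

\begin{prop}\label{criteria}
Let $H$ be a graded Hopf algebra such that $H$ and $H^{*g}$ are free associative on homogeneous generators. Let $h_n$ be the rank of $H_n$. Each of the following conditions implies $(A)$:
\begin{enumerate}
\item the sequence $h_n^{1/n}$ is unbounded;
\item there exist elements $l_n\in H_n$, with $l_0=1$ and $\Delta(l_n)=\sum_{i=0}^nl_i\otimes l_{n-i}$, and a ring morphism $\zeta:H\to\Z$ such that $\zeta(l_n)=1$ for all $n$.
\end{enumerate}
\end{prop}
\pf

1. Define $g_n$ by $\sum h_nX^n=(1-\sum_{n\geq1}g_nX^n)^{-1}$. Both $H$ and $H^{*g}$ have $g_n$ free generators of degree $n$. The group $Prim(H)_n$ is the orthogonal of the decomposable elements of $H^{*g}$, so it is a direct summand of $H_n$ of rank $g_n$. The decomposable elements of $H_n$ form a direct summand of rank $h_n-g_n$. So if $2g_n>h_n$, then $\pi_n$ is nonzero modulo every prime.

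Suppose that $(A)$ fails. There exists $N\geq2$ such that, for all $n\geq N$,
$$h_n\leq2(h_n-g_n)\leq2\sum_{i=1}^{n-1}h_ih_{n-i}.$$
Let $\tau_n\leq4^n$ be the Catalan numbers, given by $\tau_1=1$ and $\tau_n=\sum_{i=1}^{n-1}\tau_i\tau_{n-i}$. Let $C=\max(1,h_1,\ldots,h_{N-1})$. By induction, $h_n\leq2^{n-1}C^n\tau_n$ for all $n\geq1$. So $h_n^{1/n}$ is bounded.

2. The $l_n$ generate a cocommutative Hopf subalgebra. By Lemma \ref{dynkin}-3, $\psi_n=\theta(l_n)$ is primitive. With $L=\sum l_nX^n$, we have $\sum\psi_nX^n=L^{-1}\,X\frac{dL}{dX}$. As $\zeta(L)=(1-X)^{-1}$, we get $\zeta(\psi_n)=1$ for $n\geq1$. The linear form $\zeta\circ\theta$ vanishes on $(H^+)^2$ and takes the value $n$ on $\psi_n$. So $\pi_n$ is nonzero modulo $\ell$ whenever $\ell\nmid n$. $\Box$

\section{Applications to the Hopf algebras of trees}

\subsection{Graded duals over $\Z$}

Let $\cal D$ be a nonempty set, finite or countable. We identify it with an initial segment of $\{1,2,\ldots\}$. The ring $\HR$ is the polynomial ring over $\Z$ on the rooted trees decorated by $\cal D$. The ring $\HP$ is the free associative ring on the planar rooted trees decorated by $\cal D$. Let $B_d^+$ graft a forest on a new root decorated by $d$. In both cases, the coproduct is the ring morphism determined by (see \cite{CK,Foissy1}):
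\begin{equation}\label{graft}
\Delta(B_d^+(x))=B_d^+(x)\otimes1+(Id\otimes B_d^+)(\Delta(x)).
\end{equation}
We take as degree of a forest the sum of its decorations, so that the homogeneous components have finite rank. The cofreeness of these Hopf algebras over $\mathbb{Q}$ is proved in \cite{Foissy1}. We need it over $\Z$, and we include a proof.

\begin{lemma}\label{modp}
Let $R$ be a graded ring with $R_0=\Z$, whose components are free of finite rank. If $R/\ell R$ is free associative on homogeneous generators for every prime $\ell$, then so is $R$.
\end{lemma}
\pf the number $g_n$ of generators of degree $n$ of $R/\ell R$ is determined by the ranks of the $R_i$, so it does not depend on $\ell$. The finitely generated group $Q(R)_n$ has dimension $g_n$ modulo every prime, so it is free of rank $g_n$. Lifts of bases of these groups generate $R$. Comparing ranks, they generate it freely. $\Box$

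\begin{prop}\label{trees}
The graded duals of $\HR$ and $\HP$ are free associative rings on homogeneous generators.
\end{prop}
\pf by Lemma \ref{modp}, we can work over a field $K$. Let $H$ be one of the two Hopf algebras over $K$, and $R=H^{*g}$. A connected graded algebra is free if and only if $Tor_2^R(K,K)=(0)$, and we prove this vanishing.

Let $F_j\subseteq H$ be spanned by the forests with at most $j$ trees. By (\ref{graft}), $\Delta(F_j)\subseteq H\otimes F_j$. Again by (\ref{graft}), the $B_d^+$ identify the left comodule $T=F_1/F_0$ with a direct sum of copies of $H$, shifted into positive degrees. The product induces a surjective morphism of comodules $T^{\otimes j}\to F_j/F_{j-1}$.

We pass to graded duals. The left $R$-module $M=T^{*g}$ is free and lies in positive degrees. The same is true of $M^{\otimes j}$ for $j\geq1$, because over a Hopf algebra the tensor product of a free module with any module is free. The module $R^+$ has a filtration, finite in each degree, whose quotients $M_j=(F_j/F_{j-1})^{*g}$, $j\geq1$, are submodules of the $M^{\otimes j}$.

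Suppose that $Tor_2^R(K,K)$ vanishes in degrees $<n$. If a graded module $N$ lies in positive degrees, filtering it by the degree shows that $Tor_2^R(K,N)_n=(0)$. So for all $j\geq1$:
$$Tor_1^R(K,M_j)_n\simeq Tor_2^R(K,M^{\otimes j}/M_j)_n=(0).$$
Hence $Tor_2^R(K,K)_n\simeq Tor_1^R(K,R^+)_n=(0)$. We conclude by induction on $n$. $\Box$

\subsection{Classification}

We use the following known facts over $\Z$. The Hopf algebra $\Sym$ is polynomial and self-dual \cite{Macdonald}. The Hopf algebra $\NSym$ is free associative by definition, and its graded dual $\QSym$ is polynomial \cite{Hazewinkel}. The Hopf algebra $\MR$ has rank $n!$ in degree $n$; it is self-dual \cite{MR} and free associative \cite{PR}. In each case the generators are homogeneous.

\begin{theo}\label{main}
Let $H\neq\Z$ be a graded Hopf algebra over $\Z$. In the following statements the generators are homogeneous, and the isomorphisms are isomorphisms of ungraded Hopf algebras.
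\begin{enumerate}
\item If $H$ and $H^{*g}$ are polynomial, then $H\simeq\Sym$.
\item If $H$ is polynomial and $H^{*g}$ is free associative, then $H\simeq\QSym$.
\item If $H$ is free associative and $H^{*g}$ is polynomial, then $H\simeq\NSym$.
\item If $H$ and $H^{*g}$ are free associative, then $H$ is isomorphic to the Hopf algebra $\sHP$ of undecorated planar rooted trees if and only if it satisfies $(A)$. This is the case whenever the ranks of the $H_n$ are not bounded by an exponential.
\end{enumerate}
\end{theo}
\pf in the first three cases, $H$ and the stated model are bifree in the same class. They satisfy $(A)$ by Proposition \ref{auto}. So they are closed and ample by Proposition \ref{bifree}, and isomorphic by Theorem \ref{unique}.

By Proposition \ref{trees}, $\HP$ is bifree in the class of all bialgebras. Let $l_n=(B_1^+)^n(1)$ be the ladders, and let $\zeta$ take the value $1$ on every forest. By (\ref{graft}) and Proposition \ref{criteria}-2, $\HP$ satisfies $(A)$. This applies in particular to $\sHP$. As $(A)$ is invariant under ungraded isomorphisms, it is necessary in point 4. It is sufficient by Proposition \ref{bifree} and Theorem \ref{unique}. The last assertion is Proposition \ref{criteria}-1. $\Box$

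\begin{cor}
For every nonempty finite or countable set $\cal D$, there are isomorphisms of Hopf algebras
$$\HR\simeq\QSym,\qquad\HP\simeq\sHP\simeq\MR$$
over $\Z$, and so over every commutative ring.
\end{cor}
\pf the first follows from Proposition \ref{trees} and Theorem \ref{main}-2. We have just seen that $\HP$ satisfies $(A)$, and $n!$ is not bounded by an exponential. So the others follow from Theorem \ref{main}-4. $\Box$

\begin{cor}
The Hopf algebra $\Sym$ is isomorphic to $\Sym^{\otimes k}$ for all $k\geq1$, and to the tensor product of countably many copies of itself. In particular, there is a group isomorphism
$$1+tR[[t]]\ \simeq\ (1+tR[[t]])\times(1+tR[[t]]),$$
natural in the commutative ring $R$.
\end{cor}
\pf we multiply the degrees of the $j$-th factor by $j$. The tensor product is then a graded Hopf algebra to which Theorem \ref{main}-1 applies. The group of ring morphisms from $\Sym$ to $R$ is the multiplicative group $1+tR[[t]]$. $\Box$

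\subsection{Subalgebras and quotients}

Let $U$ be the model of the class: $\Sym$, $\QSym$, $\NSym$ or $\sHP$.

\begin{cor}
Let $H$ be a graded Hopf algebra of the class.
\begin{enumerate}
\item $H$ is a quotient of a Hopf subalgebra of $U$.
\item If $H$ is free on homogeneous generators, it is isomorphic to a Hopf subalgebra of $U$.
\item If $H$ is closed, it is a quotient of $U$.
\end{enumerate}
\end{cor}
\pf let $B$ be a triangular bialgebra. Starting from $\Z$, we repeat three steps in turn: adjoin the next generator of $B$, if there is one; adjoin a primitive element; adjoin an element along a cocycle of the bialgebra built so far. Each finite stage has countably many cocycles, so a diagonal enumeration treats all of them. The result $\hat{B}$ contains $B$, and it is closed and ample. By Theorem \ref{unique}, $\hat{B}\simeq U$. Taking $B=H$ gives point 2.

Now let $B$ be the free ring on a homogeneous basis of $H^+$, with the coproduct of $H$ on the generators. It is a graded Hopf algebra, it is triangular, and it maps onto $H$. This gives point 1. If $H$ is closed, this map extends to $\hat{B}$ one generator at a time, by (\ref{univ}). This gives point 3. $\Box$\\

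Yu and Zhou prove in \cite[Theorem B]{YZ} that, over any field, a quotient Hopf algebra of a cofree connected graded Hopf algebra is cofree. This allows us to identify the polynomial quotients over $\Z$.

\begin{cor}
Let $H$ be a graded Hopf algebra such that $H^{*g}$ is free associative on homogeneous generators. Every graded quotient Hopf algebra $H'\neq\Z$ of $H$ which is polynomial on homogeneous generators is isomorphic to $\QSym$. In particular, the abelianizations of $\HP$ and of $\MR$ are isomorphic to $\QSym$.
\end{cor}
\pf by the result just quoted, $H'/\ell H'$ is cofree for every prime $\ell$, so its graded dual is free. By Lemma \ref{modp}, $(H')^{*g}$ is free associative. We conclude with Theorem \ref{main}-2. $\Box$

\end{document}
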